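\documentclass{article}
\usepackage{amsmath,amssymb}
\advance\textheight by1in
\advance\textwidth by1in
\advance\voffset by-0.5in
\advance\hoffset by-0.5in
\newcommand{\av}[1]{\left\langle#1\right\rangle}

\begin{document}
\title{Exact braking statistics behind a slow car}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

We derive the distribution of times between braking events in the
continuous traffic model of Nagel and Herrmann, whose simulations gave a
power law with exponent $2.2\pm0.1$ and suggested self-organized
criticality. A single deterministic follower already produces a power
law, and its exponent is 2 for almost every leader speed near the
simulated one. With arbitrarily small random round-off errors the
exponent is exactly 2 for a platoon of any fixed length, and the whole
limiting distribution is independent of the length. The platoon ages:
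the number of brakings of the $n$-th follower up to time $T$ grows like
$T(\ln\ln T)^{n-1}/\ln T$.

\section{Introduction}

A driver caught in a queue behind a slow vehicle sometimes brakes every
few seconds and sometimes not for minutes. The long pauses might be a
collective effect, in which the queue slowly compresses and then relaxes
in an avalanche. They might also occur simply because the driver happens
to have hit almost exactly the speed of the car ahead. Nagel and
Herrmann~\cite{NH} simulated a deterministic model of this situation. For
the times $\tau$ between brakings of the last car they found a
distribution proportional to $\tau^{-2.2\pm0.1}$, and they took this
exponent as evidence for the first explanation, that is, for
self-organized criticality~\cite{BTW}.

A variant with constant acceleration was studied by Sauermann and
Herrmann~\cite{SH}. Exponents have been derived for jams in a stochastic
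automaton~\cite{NP} and for the transients of rule~184~\cite{JWL,BHK}. An
exponent near 2 has been found for the duration of high-flow states, in
data and in a model with overtaking~\cite{HT}. For the continuous model
of~\cite{NH}, however, we know of no derivation of the braking
statistics.

In this paper we show that at long times the second explanation applies.
We first reduce a single deterministic follower to a chaotic map. We then
admit round-off errors of arbitrarily small size and treat platoons of
any length. The exponent is 2, so the mean time between brakings is
infinite, whereas 2.2 would make it finite. We also obtain the rate at
which braking dies out for every car. Long platoons with no errors at
all are not covered by our proof.

Two standard tools are used, and proved in the form needed: a growth
lemma for expanding maps (see~\cite{Esl,CZZ}), and Doeblin's condition
with the Poisson equation for Markov chains~\cite{MT}. The law $T/\ln T$
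is classical for independent waiting times~\cite{Eri}, and renewal
processes nested in one another appear in~\cite{GL}.

\section{The model and its braking statistics}

Car 0 moves on an infinite road at constant speed $u$ and is followed by
cars $1,\dots,n$. We assume $4.96<u<5$, which includes the value
$u=4.99999$ of~\cite{NH}. All other parameters are those of~\cite{NH}. A
follower with speed $v$ and gap $\Delta$ (the distance to the car ahead)
is updated as follows.
\begin{itemize}
\item If $v>\Delta-\frac12$, it \emph{brakes}: $v\to\max(0,\Delta-1)$.
\item If $v<\Delta-3$ and $v<5$, it \emph{accelerates}:
$v\to v+\min(1,\Delta/10)$.
\item Otherwise it \emph{coasts} at unchanged speed.
\end{itemize}
Then all cars advance simultaneously by their speeds. To represent
round-off, every car which has braked or accelerated receives after the
move an independent error in its speed, uniform on $[-\eta,\eta]$. A
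negative result is replaced by zero. Here $0\le\eta\le10^{-3}$, and
$\eta=0$ is the original model. Initially all gaps are at least $\frac12$
and all speeds lie in $[0,6+\eta]$.

Let $\tau$ be the number of steps from one braking of a car to its next.
(In~\cite{NH} brakings in successive steps are merged. This is
immaterial, since $\tau=1$ will have limiting frequency zero.) Averages
are written $\av{\cdot}$, and $C,\varepsilon$ are positive constants
which may change from line to line.

\medskip\noindent{\bf Result 1.} {\it Let $\eta=0$ and $n=1$. There is a
probability distribution $p_0$ such that, for almost every
$x\in[-\frac12,\frac18]$, a follower started with gap $u+1$ and speed
$u+x$ has $\tau=t$ with limiting frequency $p_0(t)$. For large $t$,
\begin{equation}\label{det}
p_0(t)\ge\varepsilon\,t^{-2},\qquad \sum_{s>t}p_0(s)\le C_q\,t^{-q}.
\end{equation}
One may take $q=\frac12$ for all $u$, $q=0.999$ for $u=4.99999$, and any
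$q<1$ for irrational $u$.}

\medskip
Thus the exponent, as read off from the tail, is exactly 2 for irrational
$u$, and lies between 1.999 and 2 for the speed used in~\cite{NH}.

Let $B_n(T)$ count the brakings of car $n$ in the first $T$ steps, and
let $B_n(T,t)$ count the intervals of length $t$ between them.

\medskip\noindent{\bf Result 2.} {\it For every $0<\eta\le10^{-3}$ there
are a probability distribution $p_\eta$ and a constant $A>0$, depending
only on $u$ and $\eta$, with
\begin{equation}\label{tail}
p_\eta(t)\sim A\,t^{-2}\qquad(t\to\infty)
\end{equation}
and with the following property. For every $n\ge1$ and every initial
state in which the speeds of cars 1 and 2 differ from $u$,
\begin{equation}\label{main}
\frac{B_n(T)}{g_n(T)}\to1,\qquad \frac{B_n(T,t)}{g_n(T)}\to p_\eta(t),
\qquad\text{where}\quad
g_n(T)=\frac{T\,(\ln\ln T)^{n-1}}{(n-1)!\,A\ln T},
\end{equation}
in $L^1$ as $T\to\infty$. Moreover $p_\eta(t)\to p_0(t)$ as $\eta\to0$.}

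\medskip
In particular, the normalized histogram of the last car converges in
probability to $p_\eta$, whatever the length of the platoon. An ordered
start with all followers at rest is allowed.

We need some elementary bounds. Under each rule a car advances by at most
$\Delta-\frac12$, so gaps stay at least $\frac12$. Speeds stay in
$[0,6+\eta]$. An acceleration gains more than $0.3-\eta$, so a car
accelerates at most 17 times without braking.

The length of the platoon also stays bounded, by a constant depending
only on $n$ and the initial length. Indeed, suppose that car $i-1$ is
never more than $D$ behind the leader. While car $i$ is more than $D+10$
behind, it does not brake, and it gains at least $1-\eta$ in each step
with $v<5$. After six such steps it is faster than the leader. As it
loses at most 5 per step, its distance is bounded too.

\section{The return map of a single follower}

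For car 1 put
\[
w=v-u,\qquad h=\Delta-u-1,\qquad c=(u+1)/10\in(0.596,0.6).
\]
The car brakes to $w=h$ if $h-w<-\frac12$. It accelerates by
$\min(1,c+h/10)$ if $h-w>2$ and $v<5$. A braking with $\Delta\ge1$ always
leaves the gap $u+1$, that is $h=0$. The state after a braking is
therefore a single number, the relative speed $x$. We call the motion up
to the next braking a \emph{cycle}. As long as the car has coasted, the
$j$-th step of the cycle begins with $h=-(j-1)x$ and $h-w=-jx$.

Let first $\eta=0$, and let $F(x)$ be the next value of $x$. For $x>0$
the car coasts for $k$ steps and then brakes, where
\begin{equation}\label{pos}
k=\lfloor1/(2x)\rfloor,\qquad \tau=k+1,\qquad F(x)=-kx .
\end{equation}
For $x=-y<0$ it coasts for $k=\lfloor2/y\rfloor$ steps and then
accelerates, at $h=ky\in(2-y,2]$, to $w=c-(1-k/10)y$. For $y\le0.51$ we
have $w>0.23$. The gap now shrinks, and the car brakes $m$ steps later:
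\begin{equation}\label{neg}
m=\Big\lfloor\frac{ky+\frac12}{w}\Big\rfloor,\qquad \tau=k+1+m,\qquad
F(-y)=ky-mw=\lambda y-mc,
\end{equation}
with $\lambda=k+m(1-k/10)$.

We call the interval $2/(k+1)<y\le2/k$ \emph{block} $k$. On each block
the ratio in (\ref{neg}) increases with $y$. Evaluating it at the two
ends gives the following table, in which block 3 is truncated at
$y=0.51$. For $c\in(0.596,0.6)$ none of the end values is an integer.
\[
\begin{array}{c|cccccccccc}
k&3&4&5&6&7&8&9&10&11&\ge12\\ \hline
m&8&5,6,7,8&5,6&4,5&4&4&3,4&3,4&3,4&3\\
\min\lambda&8.6&7&7.5&7.6&8.2&8.8&9.3&10&10.6&0.7k+3
\end{array}
\]

With errors $\zeta'$ at the acceleration and $\zeta$ at the closing
braking, the next value is $\Phi(x,\zeta')+\zeta$. Here $\Phi=F$ for
$x>0$, while $\Phi=ky-mw-(m-1)\zeta'$ for $x<0$, with $m$ the least
integer such that $ky-(m+1)w-m\zeta'<-\frac12$. This $m$ is bounded. Since
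\[
ky-3w>1.4-3c,\qquad ky-4w\le1.2+4y-4c,
\]
we still have $m\ge3$, with equality for $k\ge12$. For $x<0$ it follows
that
\[
-\tfrac12\le\Phi\le\min(w-\tfrac12+\eta,\;2-3w+2\eta)\le\tfrac18+2\eta .
\]
For any $x>0$ we have $-\frac12\le\Phi\le0$. Hence $I=[-0.51,0.13]$ is
invariant, and $F$ maps it into $I_0=[-\frac12,\frac18]$. After the first
time step the gap of car 1 is at least $u+\frac12$. Its second braking
therefore gives $x\ge-\frac12-\eta$, and from the third on $x\in I$,
whatever the initial state.

We call 0 and the points where $k$ or $m$ changes \emph{cuts}, and the
open intervals between them \emph{branches}. The cuts accumulate only at
0. In absolute value, all slopes on $I$ are at least 3, and at least 7
for $x<0$. The images of the positive branch $k\ge4$ and of block
$k\ge12$ are
\begin{equation}\label{images}
\Big(-\frac12,\,-\frac12+\frac1{2k+2}\Big)\quad\text{and}\quad
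\Big(b+\frac{4.6}{k+1},\;b+\frac6k\Big),\qquad b=1.4-3c .
\end{equation}
For large $t$, with or without errors,
\begin{equation}\label{taut}
\tau=t\iff x\in\Big(\frac1{2t},\frac1{2t-2}\Big]\ \text{ or }\
-x\in\Big(\frac2{t-3},\frac2{t-4}\Big].
\end{equation}
These intervals have total length $\sim\frac52t^{-2}$. This is the origin
of the exponent 2. It remains to control how often $x$ comes close to 0,
which needs care because the images (\ref{images}) are small.

\section{Braking times of a single follower}

\subsection{Every interval reaches the speed of the leader}

Call $z$ a \emph{root} if its orbit under $F$ reaches 0 without meeting
another cut. Some iterate of $F$ then maps a neighbourhood of $z$ linearly
onto a neighbourhood of 0. We claim that {\it the roots are dense in
$I$.}

It suffices to consider $I_0$. Let $J$ be an open interval without roots.
Then the image of $J$, with the cuts removed, has no roots either. We
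find within one or two steps an interval without roots which is longer by
a factor of at least 1.025. Repeating this gives a contradiction.

Let $J\subset(0,\frac18)$, where the slopes are at least 4. If $J$ meets
at most three branches, one of its pieces has an image of length at least
$\frac43|J|$. Otherwise let $k\ge5$ label the second of these branches
from the right. It lies in $J$, and $|J|\le1/(2k-2)$. By (\ref{images})
its image has length at least $\frac23|J|$ and lies in block 4. That
block has four branches of slope at least 7, so the total factor is at
least $\frac23\cdot\frac74=\frac76$.

For $x=-y<0$ we use the three roots
\[
y_1=\frac{3c}{10.7},\qquad y_2=\frac{4c-y_1}{8.2},\qquad
y_3=\frac{5c-y_1}{7.5}.
\]
They lie inside the branches $(k,m)=(11,3),(7,4),(5,5)$, with $F(-y_1)=0$
and $F(-y_2)=F(-y_3)=-y_1$. By the table, $(y_1,y_2)$ meets eight
branches of slope at least 8.2. The intervals $(y_2,y_3)$ and
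$(y_3,\frac12)$ each meet at most six, of slope at least 7. If $J$ lies
in one of these three intervals, the factor is at least $8.2/8$.

On $(0,y_1)$ we have $m=3$ and $\lambda\ge10.7$, which suffices if $J$
meets at most ten blocks. Otherwise let $d$ be the total length of the
blocks it meets, the two outer ones excepted. The outer ones are shorter
than $d/9$ and $\frac{13}{11}d$, so $|J|<2.4d$. By (\ref{images}) the
images of consecutive inner blocks overlap, and together they form an
interval of length at least $3d$. This proves the claim.

\subsection{Growth of short intervals}

Fix all errors, so that each cycle applies a piecewise linear map. Let
$x_0$ be uniform on an interval $J_0$. Divide $J_j$ at the cuts, and let
$J_{j+1}$ be the image of the piece which contains $x_j$. Given the pieces
visited, $x_j$ is uniform on $J_j$. We claim that for some $\theta<1$
\begin{equation}\label{growth}
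\av{|J_j|^{-q}}\le C\,(\theta^j|J_0|^{-q}+1).
\end{equation}
This holds for $\eta=0$ with the values $0<q<1$ listed in Result 1. It
also holds with $q=\frac12$ for all sufficiently small $\eta$, uniformly
in $\eta$ and in the errors.

If $J_0$ falls into pieces of relative lengths $a_i$ and slopes
$\lambda_i$, H\"older's inequality gives
\begin{equation}\label{holder}
\av{(|J_0|/|J_1|)^q}=\sum_i a_i^{1-q}\lambda_i^{-q}
\le\Big(\sum_i\lambda_i^{-1}\Big)^q .
\end{equation}
A sufficiently short interval away from 0 has at most two pieces, and
then this factor is at most $(2/3)^q$. Small errors do not change this,
since they only displace the cuts slightly.

Now let $J_0\subset(-r,r)$ with $r\le1/20$. By (\ref{images}), the branch
containing $x$ has an image of length at least $0.9x$ for $x>0$ and at
least $0.7|x|$ for $x<0$. Besides complete branches there are at most two
end pieces, of slope at least 10. The points for which $|J_1|<s$ thus
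have measure at most $s/0.9+s/0.7+2s/10<3s$. Integration gives
\begin{equation}\label{loss}
\av{(|J_0|/|J_1|)^q}\le3^q/(1-q).
\end{equation}
Only finitely many branches lie outside $(-r,r)$, so the same argument
bounds the left side by a constant $M\ge1$ for every $J_0\subset I$.

The loss (\ref{loss}) is recovered in the following steps, because $J_1$
has length $O(r)$ and lies within $O(r+\eta)$ of $-\frac12$ or of $b$. We
choose $r$ small and distinguish three cases.
\begin{itemize}
\item \emph{Any $u$, and $q=\frac12$.} On $J_1$ we have $y>\frac13$ and
$w<0.44$, so $J_2$ lies in $x<-0.05$. Both intervals have at most two
pieces, of slope at least 7. The factor over three steps is at most
$2\sqrt3\cdot\frac27<1$.

\item \emph{Irrational $u$, and $\eta=0$.} Both $-\frac12$ and $b$ have
the form $a+a'c$ with $a,a'$ rational and $a\ne0$. Each linear expression
in (\ref{pos}) and (\ref{neg}) preserves this form, and such a number is
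not zero. So these two points never reach 0, whichever side is taken at a
cut. For any given $\ell$ and small enough $r$, the factor over $\ell+1$
steps is at most $(2/3)^{q\ell}\,3^q/(1-q)$. This is less than 1 for
large $\ell$.

\item \emph{$u=4.99999$ and $\eta=0$.} Here $-\frac12$ is approached from
the right, and (\ref{neg}) gives exactly
\[
\begin{array}{l}
-0.5\to-0.399992\to-0.400058\to-0.199589,\\
b=-0.399997\to-0.400018\to-0.199869\to-0.401306 .
\end{array}
\]
No cut separates points close to these orbits. The slopes are
$8.8,8,7,10$ along the first and $8,7,10,7$ along the second. The factor
over five steps is at most $(3/3920)^q/(1-q)$, which is less than 0.8 for
$q=0.999$.
\end{itemize}

In each case there are therefore $\ell_0$, $D$ and $\theta<1$ such that
every $J_0$ satisfies $\av{|J_\ell|^{-q}}\le\theta^\ell|J_0|^{-q}+D$ for
some $1\le\ell\le\ell_0$. The constant $D$ takes care of intervals which
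are not short. Induction on $j$ now gives
\[
\av{|J_j|^{-q}}\le(M/\theta)^{\ell_0}
\Big(\theta^j|J_0|^{-q}+D\sum_{i<j}\theta^i\Big):
\]
for $j<\ell_0$ use the bound $M$, and otherwise condition on $J_\ell$.
This proves (\ref{growth}).

\subsection{The invariant distribution}

Let $\eta=0$ and $J_0=I_0$. Average the laws of $J_0,\dots,J_{j-1}$ and
take a weak limit along a subsequence. By (\ref{growth}) the limit is the
law of a random interval $J$ with $\av{|J|^{-q}}\le C$. Let $\mu$ be the
law of a uniform point of $J$. For every measurable set $S$,
\begin{equation}\label{mu}
\mu(S)\le\av{\min(1,|S|/|J|)}\le C|S|^q .
\end{equation}
So $\mu$ has a density. It is invariant, because it is a limit of time
averages and $F$ is continuous $\mu$-almost everywhere. Some interval with
rational ends lies in $J$ with positive probability, and there the density
is bounded below. That interval contains a root, so by invariance the
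density is bounded below near 0. With $p_0(t)=\mu(\tau=t)$, both
inequalities (\ref{det}) now follow from (\ref{taut}) and (\ref{mu}).

Next let $S=F^{-1}S$ have positive Lebesgue measure. Around a density
point choose $J_0$ such that a fraction less than $\varepsilon$ of it
lies outside $S$. The same then holds on average for $J_j$. By
(\ref{growth}) there is a $\delta>0$, independent of $J_0$, such that
$|J_j|\ge\delta$ with probability at least $\frac12$ for large $j$. Hence
some interval of length at least $\delta$ has a fraction less than
$2\varepsilon$ outside $S$. Letting $\varepsilon\to0$, we find that $S$
contains an interval up to a null set. That interval contains a root, so
$S$ also contains almost all of a neighbourhood of 0.

This cannot hold for both $S$ and its complement. Every invariant set
therefore has zero or full Lebesgue measure. In particular $\mu$ is
ergodic, and the set on which Birkhoff's theorem gives the averages of
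$\mu$ has full Lebesgue measure. This proves Result 1. It also shows that
$\mu$ is the only invariant probability with a density.

\section{Introduction of round-off errors}

Now fix $\eta>0$. In the next section a coasting follower will act as
leader for the cars behind it. We therefore allow the leader any speed
$u'$ in a small neighbourhood of $u$, and all constants will be uniform
in $u'$.

Number the cycles of car 1 from its third braking on, and put
$\omega_j=(x_j,\zeta'_j)$, where $\zeta'_j$ is unused if $x_j>0$. This is
a Markov chain, whose kernel we call $P$. Given the past, $x_j$ is uniform
on an interval of length $2\eta$. In particular, the conditional
probability of coasting for exactly $k$ steps is at most $C/k^2$.

\subsection{The limiting distribution}

Choose finitely many nonzero roots such that the middle half of every
interval of length $2\eta$ in $I$ contains one. From any state, with
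probability bounded below, the next $x$ is very close to one of these
roots and the following errors are very small. The chain then follows the
orbit of the root until $|\Phi|<\eta/2$. The next error gives $x$ the
density $1/(2\eta)$ on $(-\eta/2,\eta/2)$. This remains true for $u'$
near $u$, since the orbits avoid the cuts before they reach 0. Thus for
some $L$
\begin{equation}\label{doeblin}
Q(\omega,\cdot):=\frac1L\sum_{i=1}^LP^i(\omega,\cdot)\ge\varepsilon\kappa
\qquad\text{for all }\omega,
\end{equation}
where under $\kappa$ the variable $x$ is uniform on $(-\eta/2,\eta/2)$
and $\zeta'$ is an independent error.

Hence $Q$ is a strict contraction in total variation, and $P$ has a
unique invariant law $\pi=\pi_{u'}$. The contraction also gives
\[
\|\pi_{u'}-\pi_u\|\le C\,\|\pi_uP_{u'}-\pi_uP_u\|\to0\qquad(u'\to u),
\]
because $\Phi$ converges almost everywhere and the added error has a
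density. Under $\pi$ the variable $x$ has the density
$\rho_{u'}(x)=\pi(|\Phi-x|\le\eta)/(2\eta)$. The law of $\Phi$ has no
atoms, so this density is jointly continuous at $(u',x)=(u,0)$. It is
positive there by (\ref{doeblin}). From (\ref{taut}) and the formulas for
$k$ we obtain
\begin{equation}\label{A}
t^2\pi(\tau=t)\to A,\qquad t^2\pi(k=t)\to A,\qquad A=\tfrac52\rho_u(0),
\end{equation}
as $t\to\infty$ and $u'\to u$. With $p_\eta(t)=\pi_u(\tau=t)$ this is
(\ref{tail}).

\subsection{Counting cycles}

Let $\nu$ be the number of cycles which start within the first $T$ steps.
For a bounded function $f(x,\zeta')$ let $\|f\|^2$ be $\int_If^2dx$,
averaged over $\zeta'$, and let $\pi f$ be its mean under $\pi$. We claim
that
\begin{equation}\label{sum}
\av{\Big(\sum_{j\le\nu}f(\omega_j)-\nu\,\pi f\Big)^2}
\le C\,(1+\av\nu)\,\|f\|^2 .
\end{equation}

Indeed, $\sup|Pf|\le C\|f\|$ and $\sup P(f^2)\le C\|f\|^2$, because the
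transition density in $x$ is bounded. By (\ref{doeblin}), $1-Q$ has a
bounded inverse on bounded functions of mean zero. Moreover $1-Q$ is
$1-P$ times a polynomial in $P$. So $Pf-\pi f=\psi-P\psi$ with
$\sup|\psi|\le C\|f\|$. With $\chi=f+\psi$ we get for $j\ge2$
\[
f(\omega_j)-\pi f=[\chi(\omega_j)-P\chi(\omega_{j-1})]
+[P\chi(\omega_{j-1})-P\chi(\omega_j)] .
\]
The second brackets telescope to at most $C\|f\|$. The first are
martingale differences of conditional variance at most $C\|f\|^2$, and the
event $\nu\ge j$ is decided before $\omega_j$ is drawn. The term $j=1$ has
mean square at most $C\|f\|^2$. This proves (\ref{sum}).

Take $f=\min(\tau,T)$. The sum is at most $2T$, while
$\pi f\ge\varepsilon\ln T$, $\|f\|^2\le CT$ and $\nu\le T$. Hence for
\emph{every} initial state
\begin{equation}\label{upper}
\av{B_1(T)}\le\av\nu+2\le CT/\ln T\qquad(T\ge2).
\end{equation}

Now let $T\to\infty$ and $u'\to u$, and assume that initially
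$|v_1-u'|\ge T^{-1/2}$. Since the gap is bounded, coasting at relative
speed $w$ lasts at most $C/|w|$ steps. There are boundedly many speed
changes before the time $t_0$ of the third braking. Each gives
$|w|<T^{-1/2}$ with probability at most $CT^{-1/2}$. Therefore
\begin{equation}\label{start}
\av{\min(t_0,T)}\le CT^{1/2}.
\end{equation}

Take $f=\min(\tau,V)$ with $V=T/\sqrt{\ln T}$. The sum in (\ref{sum}) is
at most $T+V$. It is at least $T-t_0$ unless one of the cycles is longer
than $V$, which has probability at most $C\av\nu/V\to0$. So the sum
divided by $T$ tends to 1 in $L^1$. By (\ref{A}) we have
$\pi f\sim A\ln T$, and the right side of (\ref{sum}) is $o(T^2)$. Hence
\begin{equation}\label{nu}
\nu/g_1(T)\to1\quad\text{in }L^1 .
\end{equation}
Applying (\ref{sum}) to the indicator of $\tau=t$ now gives (\ref{main})
for $n=1$.

\subsection{Vanishing errors}

Let $u'=u$, and start the chain with $x$ uniform on $I_0$. By
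(\ref{doeblin}) its time averages converge to $\pi$. Then (\ref{growth})
gives $\pi(x\in S)\le C|S|^{1/2}$, uniformly for small $\eta$. Every weak
limit of the law of $x$ as $\eta\to0$ therefore has a density. Away from
the cuts, $\Phi+\zeta\to F$ locally uniformly and $\tau$ is locally
constant. So the limit is invariant under $F$ and equals $\mu$, and
$p_\eta(t)\to p_0(t)$.

\section{A platoon of arbitrary length}

While car 1 coasts, the cars behind it form a platoon with one follower
less, behind a leader of constant speed. This suggests an induction on
$n$. We prove (\ref{main}) in a stronger form, in which the leader speed
$u'\to u$ and the initial state may depend on $T$. We require only that
the initial gaps stay bounded and that initially
\begin{equation}\label{H}
|v_1-u'|\ge T^{-1/2},\qquad |v_2-u'|\ge T^{-3/2}.
\end{equation}
Conditions on absent cars are void. As the sequence of initial states is
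arbitrary, the convergence is uniform under these requirements. The case
$n=1$ was proved above. The main difficulty is to show that (\ref{H}) is
inherited by the shorter platoon.

\subsection{The second follower cannot coast through many cycles}

Suppose that car 2 has speed $u'+\xi$, where $\xi\ne0$ is so small that
$u'+\xi<5$ and $s=|\xi|^{1/2}<\eta/2$. We claim that, {\it whatever the
current state, the expected number of brakings of car 1 before car 2
changes its speed is at most $C|\xi|^{-1/2}$.}

The reason is that the gap of car 1 sweeps out a range as wide as the
whole coasting zone of car 2. Put $e=\Delta_1+\Delta_2-v_2-u'-\frac72$.
While car 2 coasts, $e$ changes by $-\xi$ in each step. The coasting
condition $\frac12\le\Delta_2-v_2\le3$ reads
\[
h-2\le e\le h+\tfrac12,\qquad h=\Delta_1-u'-1 .
\]
A cycle of car 1 with $0<x<s$ reaches $h<-\frac12+s$, so it cannot be
completed while car 2 coasts with $e\ge s$. A cycle with $-s<x<0$ reaches
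$h>2-s$, so it cannot be completed while car 2 coasts with $e\le-s$.

By (\ref{doeblin}), given the past, the next $L$ cycles contain one of a
prescribed kind with probability at least $\varepsilon s$. Each of the
two time intervals $e\ge s$ and $e\le-s$ thus contains on average at most
$C/s$ brakings of car 1. The interval $|e|<s$ lasts at most
$2s/|\xi|+1=2/s+1$ steps. This proves the claim.

Let $Z$ count the brakings of car 1 in the first $T$ steps after which
$|v_2-u'|<\delta$, for a small $\delta$. Car 2 changes its speed at most
$T$ times, and each time $\xi$ has conditional density at most
$1/(2\eta)$ near 0. We integrate $C|\xi|^{-1/2}$ over $|\xi|<\delta$ and
use (\ref{H}) for the initial speed. This gives
\begin{equation}\label{Z}
\av Z\le C\,(T\delta^{1/2}+T^{3/4}).
\end{equation}

\subsection{Cycles which do not matter}

Let $n\ge2$, $K=(\ln T)^{10}$ and $U=T/(\ln T)^2$. Call a cycle of car 1
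\emph{good} if its coasting time satisfies $K<k\le U$ and if at its start
\[
|v_2-v_1|\ge k^{-1/2},\qquad |v_3-v_1|\ge k^{-3/2}.
\]
These are the conditions (\ref{H}) for the shorter platoon and the time
$k$. We show that outside the coasting phases of good cycles car $n$
brakes on average only $o(g_n(T))$ times. Note that $T/\ln T=o(g_n(T))$,
and that a car brakes at most once per step.
\begin{itemize}
\item The steps up to $t_0$, and those in which car 1 is not in the
initial coasting phase of a cycle, number $O(T/\ln T)$ on average. This
follows from (\ref{start}) and (\ref{upper}), since $\tau-k$ is bounded.

\item Suppose that $K<k\le U$ and the condition on $v_2$ fails. As
$|x|\le2/k$, we then have $|v_2-u'|<\delta=3K^{-1/2}$. This last event
does not involve the error which car 1 has just received. Averaging over
that error, $\min(k,T)$ has mean at most $C\ln T$. By (\ref{Z}) these
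cycles have total mean coasting time at most
$C\av Z\ln T=O(T/(\ln T)^{3/2})$.

\item Suppose that $K<k\le U$ and the condition on $v_3$ fails. Put
$a=v_3-u'$, which again does not involve the new error of car 1. From
$k\ge1/(4|x|)$ we get $|x-a|<8|x|^{3/2}$. As $|x|\le2/K$ is small, $x$ is
confined to a set of length at most $C|a|^{3/2}$, on which $k\le3/|a|$.
The mean coasting time so lost is $O(1)$ per cycle and $O(T/\ln T)$ in
total.

\item Cycles with $k\le K$ or $k>U$ contribute a mean coasting time
within the first $T$ steps of at most
\[
C\av\nu\sum_{k\le K\text{ or }k>U}\frac{\min(k,T)}{k^2}
=O\Big(\frac{T\ln\ln T}{\ln T}\Big).
\]
This suffices for $n\ge3$. For $n=2$ we apply (\ref{upper}) to car 2 in
each such phase. This is allowed once $k$ exceeds a constant, because
$u'+x$ is then near $u$. It divides the terms of the sum by
$\ln\min(k,T)$ and gives $O(T\ln\ln\ln T/\ln T)=o(g_2(T))$.
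\end{itemize}

\subsection{The good cycles}

Condition on the state at the start of a good cycle, which determines
$k$. For the next $k$ steps, cars $2,\dots,n$ follow a leader of constant
speed $u'+x$. Uniformly over good cycles, this speed tends to $u$, $k$
tends to infinity, the gaps are bounded, and (\ref{H}) holds. By the
induction hypothesis car $n$ brakes $g_{n-1}(k)$ times in this phase,
with a conditional mean absolute error of $o(1)\,g_{n-1}(k)$.

Let $f=g_{n-1}(k)$ for $K<k\le U$, and $f=0$ otherwise. For large $T$ we
have $f\le k$, so the cycles discarded in the second and third items above
are negligible in $\sum f$ as well. The last good phase extends beyond
time $T$ by at most $U=o(g_n(T))$ steps. Therefore
\[
\av{\Big|B_n(T)-\sum_{j\le\nu}f(\omega_j)\Big|}
\le o(1)\av{\sum_{j\le\nu}f(\omega_j)}+o(g_n(T)).
\]
By (\ref{sum}) and (\ref{upper}), the sum differs from $\nu\,\pi f$ in
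$L^2$ by at most $C(UT/\ln T)^{1/2}=o(g_n(T))$. In $\pi f$ the amplitude
$A$ of (\ref{A}) cancels against the one in $g_{n-1}$:
\[
\pi f\sim\sum_{K<k\le U}\frac{(\ln\ln k)^{n-2}}{(n-2)!\;k\ln k}
\sim\frac{(\ln\ln T)^{n-1}}{(n-1)!}.
\]
Together with (\ref{nu}) this gives $B_n(T)/g_n(T)\to1$ in $L^1$.

The same argument applies to $B_n(T,t)$, with $p_\eta(t)g_{n-1}(k)$ in
place of $g_{n-1}(k)$. The only new terms are intervals which cross an
end of a good phase, and there are at most $2\nu$ of these. This
completes the induction. A fixed initial state with $v_1,v_2\ne u$
satisfies (\ref{H}) for large $T$, so Result 2 is proved.

\section{Conclusion}

We have determined the long-time braking statistics behind a slow car.
The results for the exponent are collected in the following table.
\begin{center}
\begin{tabular}{l|ll}
&one follower&any fixed number of followers\\ \hline
$\eta=0$&2 for irrational $u$;&open\\
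&in $[1.999,2]$ for $u=4.99999$&\\[2pt]
$\eta>0$&2, with $p_\eta(t)\sim A/t^2$&2, with the same $p_\eta$
\end{tabular}
\end{center}

The power law needs no avalanches. A car which misses the speed of the
car ahead by $x$ coasts for a time proportional to $1/|x|$, and this
already happens with one follower. In a long platoon, (\ref{main}) gives
$B_{n-1}/B_n\sim(n-1)/\ln\ln T$ in probability. Car $n-1$ changes its
speed at most $18(B_{n-1}+1)$ times. So in the long run almost all
brakings of car $n$ occur although the car ahead has not changed its
speed since the previous one. The braking rate of every car tends to
zero, and there is no steady state with a positive rate of jams.

Two questions remain. First, for $\eta=0$ a car which brakes in two
successive steps copies the speed of the car ahead exactly. Our argument
for $n\ge2$ uses the errors to rule out such locking, and reaches the
deterministic law $p_0$ only by letting $\eta\to0$ after $T\to\infty$.
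Second, we let $T\to\infty$ at fixed $n$. The simulations of~\cite{NH}
had up to 1900 cars and $\ln\ln T<3$, which is far from this limit. Our
results exclude 2.2 as the limiting exponent of any fixed platoon with
small errors. They do not exclude it as an effective exponent at
intermediate times, or collective behaviour when $n\to\infty$ is taken
first.

\end{document}
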